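\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\renewcommand{\P}{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\e{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The full large deviation principle for the left random walk on $GL_2(\R)$ from almost every starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n$ be a product of $n$ independent and identically distributed elements of $GL_2(\R)$. Le Page's large deviation principle for $\log\|A_nx\|$ is confined to a neighborhood of the Lyapunov exponent. Under an expansion condition, we prove the principle on the whole real line for Lebesgue almost every direction $x$, with a convex rate function which does not depend on $x$. As a consequence, it holds for every strongly irreducible, proximal, symmetric measure with finite support. We show that it can fail for a residual set of directions, and also for the stationary chain. The method proves in addition that, for every $\beta\in(1,2)$, the number of $\beta$-expansions of almost every point has an exponential growth rate.
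\end{abstract}

\section{Introduction}

Let $(Y_n)_{n\ge1}$ be independent random matrices in $G=GL_2(\R)$ with the same law $\mu$, and set $A_0=\mathrm{Id}$, $A_n=Y_n\cdots Y_1$. We write $\Gamma_\mu$ for the closed semigroup generated by the support of $\mu$, and $N(g)=\max(\|g\|,\|g^{-1}\|)$. The projective line $X$ is identified with $\R/\pi\Z$, and carries the distance $d$ and the Lebesgue measure $|\cdot|$. Representing $x\in X$ by a unit vector, we put $\sigma(g,x)=\log\|gx\|$.

Except in Sections \ref{sec:key} and \ref{sec:beta}, we suppose that $\mu$ is \emph{strongly irreducible} (no nonempty finite subset of $X$ is invariant under $\Gamma_\mu$), that it is \emph{proximal} (some element of $\Gamma_\mu$ has eigenvalues of distinct moduli), and that
\begin{equation}\label{mom}
\int_G N(g)^s\mu(dg)<\infty\quad\text{for every }s>0 .
\end{equation}
Then $\sigma(A_n,x)/n$ converges almost surely to a constant $\lambda_\mu$, and there is a unique $\mu$-stationary probability $\nu$ on $X$ (see \cite{BL}).

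Recall that $(Z_n)$ satisfies the \emph{large deviation principle} (LDP) with rate function $J$ if, for every Borel set $S\subset\R$,
$$
-\inf_{S^\circ}J\le\liminf_{n\to\infty}\frac1n\log\P(Z_n\in S)\le\limsup_{n\to\infty}\frac1n\log\P(Z_n\in S)\le-\inf_{\bar S}J .
$$
Le Page \cite{L} obtained such asymptotics for $\sigma(A_n,x)/n$ in a neighborhood of $\lambda_\mu$. Cuny, Dedecker and Merlev\`ede \cite{CDM} observed that this leaves large values of the deviation undescribed. Their Theorem 2.1 gives an upper bound for all of them, which implies that
\begin{equation}\label{CDM}
\limsup_{n\to\infty}\frac1n\log\sup_{x\in X}\P\Big(\max_{1\le k\le n}|\sigma(A_k,x)-k\lambda_\mu|>ny\Big)<0\quad\text{for every }y>0 .
\end{equation}
Deviations \emph{above} $\lambda_\mu$ are now well understood, through the spectral gap of the transfer operators with positive exponent \cite{GL,BM,XGL}. For negative exponents we refer to \cite{XGL,R1}, which treat a neighborhood of zero, and to \cite{R2} for the relation with the Frostman dimension of the stationary measure. For the operator norm, Sert \cite{S} proved the following result, of which we shall make use:
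\begin{equation}\label{Sert}
\begin{minipage}{0.85\textwidth}
$n^{-1}\log\|A_n\|$ satisfies the LDP with a convex rate function $I$, which has compact level sets and vanishes only at $\lambda_\mu$.
\end{minipage}
\end{equation}

The deviations of $\sigma(A_n,x)$ far \emph{below} $\lambda_\mu$ are of another nature. A matrix of large norm can contract $x$, and the probability that this happens depends on the position of $x$ at scale $e^{-Cn}$. The superadditivity behind \eqref{Sert} is lost: a block of matrices which contracts $x$ cannot be repeated, because the next block has to contract a different vector. To our knowledge, no LDP on the whole line was known for a general class of singular measures for which such contractions matter.

In Section \ref{sec:main} we prove this LDP for almost every $x$, and we deduce the exact exponential rate of the probability in \eqref{CDM} at such a point. No density, discreteness or Diophantine assumption is made on $\mu$. The main step is carried out in Section \ref{sec:key}: whatever can be achieved at infinitely many times, from a set of directions of positive measure, can be achieved at all large times from almost every direction. In Section \ref{sec:ex} we show that the words ``almost every'' cannot be removed, and that $x$ cannot be replaced by a random point of law $\nu$. Section \ref{sec:beta} contains the application to $\beta$-expansions.

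\smallskip

We shall use the following notations. Let $g'$ be the derivative of the action of $g$ on $X$, and let
$$
\delta(g,x)=\log|g'(x)|=\log|\det g|-2\sigma(g,x),\qquad \kappa(g)=\log(\|g\|\,\|g^{-1}\|),
$$
$$
D(g,x)=\Big|\frac{\partial}{\partial x}\,e^{-\delta(g,x)}\Big| .
$$
Both $\sigma$ and $\delta$ are additive cocycles. The following relations are checked in the Appendix:
\begin{gather}
|\delta|\le\kappa\le2\log N,\qquad D\le e^{\kappa},\qquad \log\|g\|-\sigma(g,x)=\tfrac12\big(\kappa(g)+\delta(g,x)\big),\label{g1}\\
e^{\kappa}+e^{-\kappa}=e^{-\delta}+e^{\delta}\big(1+D^2/4\big),\label{g2}\\
D(hg,x)\le D(h,gx)+e^{-\delta(h,gx)}D(g,x).\label{g3}
\end{gather}
By \eqref{g2}, when $\delta(g,x)\ge0$, a bound on $D(g,x)$ means that $g$ contracts $x$ as much as it contracts any vector, up to a constant factor.

\section{The case of a typical starting point}\label{sec:main}

\subsection{The large deviation principle}

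\begin{Definition}
A nonempty open set $U\subset X$ is \emph{expanding} if, for every $x\in\bar U$, there exists $g\in\Gamma_\mu$ such that $gx\in U$ and $\delta(g,x)>0$.
\end{Definition}

The main case is $U=X$. For a measure on $SL_2(\R)$, it says that every nonzero vector is shortened by some element of $\Gamma_\mu$.

\begin{Theorem}\label{main}
Let $U$ be an expanding set. There exists a convex function $J:\R\to[0,\infty]$, with compact level sets and vanishing only at $\lambda_\mu$, such that for Lebesgue almost every $x\in U$ the sequence $n^{-1}\log\|A_nx\|$ satisfies the LDP with rate function $J$. For these $x$ and every $s\in\R$, the limit
\begin{equation}\label{Lam}
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\E\big(\|A_nx\|^s\big)
\end{equation}
exists and does not depend on $x$, and $J(y)=\sup_{s\in\R}(sy-\Lambda(s))$. Moreover $J\le I$, with equality on $[\lambda_\mu,\infty)$.
\end{Theorem}

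\begin{Corollary}\label{cormax}
In the setting of Theorem \ref{main}, for almost every $x\in U$ and every $y>0$ such that $J$ is continuous at $\lambda_\mu\pm y$ (which excludes at most two values),
$$
\lim_{n\to\infty}\frac1n\log\P\Big(\max_{1\le k\le n}\big|\log\|A_kx\|-k\lambda_\mu\big|>ny\Big)=-\min\big(J(\lambda_\mu-y),J(\lambda_\mu+y)\big).
$$
\end{Corollary}

For symmetric measures with finite support, no expansion assumption is needed.

\begin{Corollary}\label{corgr}
Suppose that the support of $\mu$ is finite, and that the semigroup it generates in $PGL_2(\R)$ is a group. Then, for almost every $x\in X$, the sequence $n^{-1}\log\|A_nx\|$ satisfies the LDP with a convex rate function which does not depend on $x$.
\end{Corollary}

\begin{Remark}
The set $X$ is expanding as soon as $\Gamma_\mu$ contains an elliptic element $r$ of infinite order in $PGL_2(\R)$. Indeed, the powers of $r$ are dense in a compact transitive group. They therefore bring any $x$, with bounded derivative, arbitrarily close to the repelling point of a proximal element, and one then applies a large power of that element. An example is the Anderson model $Y_n=\left(\begin{smallmatrix}E-V_n&-1\\1&0\end{smallmatrix}\right)$, with a non-degenerate potential having all its moments, at all but countably many energies of the spectrum. Bernoulli potentials are allowed.
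\end{Remark}

\begin{Remark}
In general $J\neq I$. If $\mu$ is carried by $SL_2(\R)$, then $I=\infty$ on $(-\infty,0)$, whereas iterating Lemma \ref{moves} below shows that $J$ is finite at some negative points. On the other hand $J(y)=I(y)$ whenever $I$ has a supporting line at $y$ with slope $s\in(-1,0)$. Indeed $\|g\|^s\le\|gx\|^s$ and $\int\|gx\|^sdx\le C_s\|g\|^s$. By the Borel--Cantelli lemma, $\E(\|A_nx\|^s)$ and $\E(\|A_n\|^s)$ then have the same growth rate for almost every $x$. This elementary comparison is valid in any dimension, but it breaks down for $s<-1$.
\end{Remark}

\begin{Remark}
We do not know whether the LDP holds almost everywhere for every strongly irreducible and proximal measure on $GL_2(\R)$ satisfying \eqref{mom}, nor whether Theorem \ref{main} extends to $GL_d(\R)$ for $d\ge3$. The dimension is used in Lemma \ref{cut}, which splits a trajectory into two parts that can each be repeated.
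\end{Remark}

\subsection{Proofs}

Given $(a,y)$ with $a>0$, let
$$
E_m(x;\e,B)=\big\{g\in G:\ |\delta(g,x)-am|\le\e m,\ \ D(g,x)\le B,\ \ \sigma(g,x)\le(y+\e)m\big\}.
$$
We call the triple $(a,y,c)$ \emph{frequent} if, for every $\e>0$, there exists $B\ge1$ such that the set
$$
\big\{x\in X:\ \mu^{*m}(E_m(x;\e,B))\ge e^{-(c+\e)m}\text{ for infinitely many }m\big\}
$$
has positive Lebesgue measure. Let $\mathcal C_0$ be the convex hull of the pairs $(y,c)$ such that $(a,y,c)$ is frequent for some $a>0$. The next proposition is proved in Section \ref{sec:key}. It requires neither irreducibility nor moments.

\begin{Proposition}\label{key}
Let $U$ be expanding, $(y,c)\in\mathcal C_0$ and $\e>0$. For almost every $x\in U$ and every large enough $n$, there exists $m\in[(1-\e)n,n]$ such that
$$
\P\big(\sigma(A_m,x)\le(y+\e)n,\ A_mx\in U\big)\ge e^{-(c+\e)n}.
$$
\end{Proposition}

We shall also cut the trajectories at a time of the kind introduced by Pliss \cite{P}. Given $M\ge1$, put $l_j=\log N(Y_j)$ and $l_j^*=l_j{\bf 1}_{\{l_j>M\}}$.

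\begin{Lemma}\label{cut}
Let $\e\in(0,1)$, and let $n$ be large enough in terms of $\e$ and $M$. On the event $\{\sum_{j\le n}l_j^*\le\e n\}$, for every $x\in X$ there exists $m\in\{0,\dots,n\}$ such that $\delta(A_m,x)\ge\e m$, $D(A_m,x)\le e^{4M}/\e$ and
$$
\sigma(A_n,x)\ge\sigma(A_m,x)+\log\|Y_n\cdots Y_{m+1}\|-8\e n .
$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{cut}.} Let $\delta_k=\delta(A_k,x)$, and let $m$ maximize $\delta_k-\e k-4\sum_{j\le k}l_j^*$ over $0\le k\le n$. Comparison with $k=0$ gives $\delta_m\ge\e m$. For $j\le m$ we have $\delta_m-\delta_{j-1}\ge\e(m-j+1)+4l_j^*$, and also $\delta_j-\delta_{j-1}\le\kappa(Y_j)\le2M+2l_j^*$. Hence, by \eqref{g1} and \eqref{g3},
$$
D(A_m,x)\le\sum_{j=1}^me^{\kappa(Y_j)}e^{-(\delta_m-\delta_j)}\le e^{4M}\sum_{j=1}^me^{-\e(m-j+1)}\le e^{4M}/\e .
$$
Now let $g=Y_n\cdots Y_{m+1}$ and $z=A_mx$. For $j\ge m$ we have $\delta_j-\delta_m\le5\e n$, so that \eqref{g3} gives
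$$
e^{\delta(g,z)}D(g,z)\le\sum_{j=m+1}^ne^{\kappa(Y_j)}e^{\delta_j-\delta_m}\le ne^{2M+7\e n}.
$$
Multiplying \eqref{g2} by $e^{\delta(g,z)}$, we get $\kappa(g)+\delta(g,z)\le16\e n$ for large $n$. The last identity in \eqref{g1} concludes. $\Diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{main}.} Write $S_n=\sigma(A_n,x)$.

\smallskip

{\it The rate function.} Let $\mathcal C_1=\{(y,c):c\ge\inf_{y'\le y}I(y')\}$, which is convex, and let $\mathcal C$ be the closed convex hull of $\mathcal C_0\cup\mathcal C_1$. It lies in $\{c\ge0\}$ and contains the quadrant $\{y\ge\lambda_\mu,\ c\ge0\}$. So it is the epigraph of a convex, non-increasing, lower semicontinuous function $J_-$, which vanishes on $[\lambda_\mu,\infty)$ and satisfies $J_-\le I$. For $s\ge0$, let $\Psi(s)=\inf\{sy+c:(y,c)\in\mathcal C\}$. Markov's inequality gives $\Psi(s)\ge-\log\int N^sd\mu$. Thus $\Psi$ is finite and concave, $J_-(y)\to\infty$ as $y\to-\infty$, and
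\begin{equation}\label{dual}
J_-(y)=\sup\{\Psi(s)-sy:\ s\ge0\text{ rational}\}.
\end{equation}

\smallskip

{\it Upper bound for the lower tail.} Fix $s>0$, $\e\in(0,1)$, $B\ge1$, and let
$$
Z_m(x)=\E\big(e^{-sS_m}{\bf 1}_{\{\delta(A_m,x)\ge\e m,\ D(A_m,x)\le B\}}\big).
$$
We claim that
\begin{equation}\label{Zm}
\limsup_{m\to\infty}m^{-1}\log Z_m(x)\le-\Psi(s)\quad\text{for almost every }x\in X .
\end{equation}
Otherwise there is $\eta>0$ such that the upper limit is at least $\eta-\Psi(s)$ on a set of positive measure. By \eqref{mom} and the Cauchy--Schwarz inequality, the event $\{\sum_{j\le m}l_j>Km\}$ contributes to $Z_m$ at an arbitrarily small exponential rate when $K$ is large. So the same lower bound holds if the expectation is restricted to the event that $(\delta(A_m,x)/m,\,S_m/m)$ belongs to the rectangle $[\e,2K]\times[-K,K]$. Divide this rectangle into four. The lower bound persists, on a set of positive measure, for one of the four parts. Continuing in this way, we obtain closed rectangles shrinking to a point $(a,y)$ with $a\ge\e$. The triple $(a,y,c)$ with $c=\Psi(s)-sy-\eta$ is then frequent, which contradicts the definition of $\Psi(s)$. This proves \eqref{Zm}.

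By \eqref{mom}, given $H>0$ we can choose $M$ so that $\P(\sum_{j\le n}l_j^*>\e n)\le e^{-Hn}$ for all $n$. For $H$ large, the contribution of this event to $\E(e^{-sS_n})$ is at most $e^{-n\Psi(s)}$, again by the Cauchy--Schwarz inequality. On the complementary event we apply Lemma \ref{cut}. Taking $B=e^{4M}/\e$ and using independence, we get for large $n$
$$
\E(e^{-sS_n})\le e^{-n\Psi(s)}+e^{8s\e n}\sum_{m=0}^nZ_m(x)\,\E\big(\|A_{n-m}\|^{-s}\big).
$$
By \eqref{Sert} and Varadhan's lemma (\cite{DZ}, Theorem 4.3.1, whose moment condition follows from \eqref{mom}), the growth rate of $\E(\|A_n\|^{-s})$ is $-\inf_y(sy+I(y))\le-\Psi(s)$. We use \eqref{Zm} and let $\e\to0$ along a sequence. It follows that $\limsup n^{-1}\log\E(e^{-sS_n})\le-\Psi(s)$ almost everywhere. Markov's inequality and \eqref{dual} now give, for almost every $x$ and all $y$,
\begin{equation}\label{up}
\limsup_{n\to\infty}n^{-1}\log\P(S_n\le ny)\le-J_-(y).
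\end{equation}

\smallskip

{\it Lower bound for the lower tail.} Let $(y,c)=\theta(y_0,c_0)+(1-\theta)(y_1,c_1)$, where $(y_i,c_i)\in\mathcal C_i$ and $0\le\theta<1$. For every $m\le n$,
$$
S_n\le S_m+\log\|Y_n\cdots Y_{m+1}\|,
$$
and the two terms are independent. We apply Proposition \ref{key} at time $[\theta n]$ to the first term (taking $m=0$ if $\theta=0$), and the lower bound in \eqref{Sert} to the second. For almost every $x\in U$ and every $\e>0$, this gives $\liminf n^{-1}\log\P(S_n\le n(y+\e))\ge-c$. Countably many such pairs $(y,c)$ are dense in $\mathcal C$. Hence, for almost every $x\in U$, all $y$ and all $\e>0$,
\begin{equation}\label{low}
\liminf_{n\to\infty}n^{-1}\log\P(S_n\le n(y+\e))\ge-J_-(y).
\end{equation}
Comparing with \eqref{CDM}, we see that $J_-(y)>0$ for $y<\lambda_\mu$.

\smallskip

{\it The upper tail.} By irreducibility and compactness, there are $k_0$ and $c_0>0$ such that, for all unit vectors $x$ and $f$, some $k\le k_0$ satisfies $\P(|\langle f,A_kx\rangle|\ge c_0)\ge c_0$. Every matrix $g$ admits a unit vector $f$ with $\|gv\|\ge\|g\||\langle f,v\rangle|$ for all $v$. Write $A_n=g_1gA_k$, where $g$ has $n-k_0$ factors and $g_1$ has $k_0-k$ factors, and choose $k$ by the pigeonhole principle. We obtain a constant $C$ such that, for all $x$, $u$ and $n\ge k_0$,
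$$
C^{-1}\,\P(\log\|A_{n-k_0}\|\ge u+C)\le\P(S_n\ge u)\le\P(\log\|A_n\|\ge u).
$$
By \eqref{Sert}, the analogues of \eqref{up} and \eqref{low} hold for the upper tail at every $x$, with $I(y)$ in place of $J_-(y)$, for $y\ge\lambda_\mu$.

\smallskip

{\it Conclusion.} Let $J=J_-$ on $(-\infty,\lambda_\mu]$ and $J=I$ on $[\lambda_\mu,\infty)$. This function is convex, has compact level sets and vanishes only at $\lambda_\mu$. A closed set which avoids $\lambda_\mu$ is contained in two half-lines whose endpoints belong to it, so the tail estimates give the upper bound of the LDP. If $y<\lambda_\mu$ and $J(y)<\infty$, then $J(y-\e)>J(y)$ by convexity. Thus \eqref{up} and \eqref{low} give
$$
\liminf_{n\to\infty}n^{-1}\log\P\big(y-\e<S_n/n\le y+\e\big)\ge-J(y).
$$
The case $y>\lambda_\mu$ is symmetric, and the case $y=\lambda_\mu$ is the law of large numbers. This proves the LDP. Varadhan's lemma and convex duality yield the assertions on $\Lambda$. $\Diamond$

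\medskip

\noindent{\bf Proof of Corollary \ref{cormax}.} The lower bound follows by taking $k=n$. For the upper bound, note that $\Lambda(s)\ge s\lambda_\mu$. Hence, for $s\ne0$ and $\eta>0$, there is $C$ such that, for all $k\le n$,
$$
\P\big(s(S_k-k\lambda_\mu)>|s|ny\big)\le C\exp\big(n(\Lambda(s)-s\lambda_\mu+\eta-|s|y)\big).
$$
It remains to sum over $k$, and to optimize separately over $s>0$ and $s<0$. $\Diamond$

\medskip

\noindent{\bf Proof of Corollary \ref{corgr}.} Let $\Gamma$ be the intersection of the group in question with $PSL_2(\R)$. It has index at most two, and is finitely generated and non-elementary. So it is either dense or discrete. If it is dense, or a cocompact lattice, then $\sup_{g\in\Gamma}\delta(g,x)=\infty$ for every $x$, and Theorem \ref{main} applies with $U=X$.

In the remaining cases, for almost every $x$,
\begin{equation}\label{rigid}
\limsup_{m\to\infty}\ m^{-1}\max\{\delta(g,x):g\in\operatorname{supp}\mu^{*m}\}\le0 .
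\end{equation}
For a non-cocompact lattice, this is the vanishing of the Lyapunov expansion exponent, proved by Gadre, Maher and Tiozzo \cite{GMT}. If $\Gamma$ is not a lattice, its limit set has measure zero \cite{B}, and $\delta(\cdot,x)$ is bounded above on $\Gamma$ for $x$ outside this set.

We apply Lemma \ref{cut} with $M$ so large that all the $l_j^*$ vanish. By \eqref{rigid}, the time $m$ is bounded in terms of $x$ and $\e$. Therefore $\log\|A_n\|-S_n=o(n)$, uniformly over the trajectories, and the LDP holds with rate function $I$. $\Diamond$

\section{From infinitely many times to all times}\label{sec:key}

In this section we prove Proposition \ref{key}. The measure $\mu$ is arbitrary, $U$ is expanding, and $U'$ is a nonempty open interval whose closure lies in $U$.

Quenched large deviation principles often come from the subadditive ergodic theorem, as in \cite{V}. Here there is no underlying measure preserving transformation, since different products send $x$ to unrelated points. We use instead the dyadic filtration of the starting point. To each dyadic interval we attach the set of all performances attainable by products which blow it up to a fixed size. The distance from this set to a target is then controlled by the covering argument of Katznelson and Weiss \cite{KW}.

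\subsection{Two preliminary lemmas}

\begin{Lemma}\label{moves}
There exist $M\ge2$, $r>0$ and a finite list of pairs $(k,V)$, with $1\le k\le M$, $V\subset\{N\le M\}$ Borel and $\mu^{*k}(V)\ge1/M$, having the following property. For every interval $Z\subset U$ with $|Z|\le r$, one of these pairs satisfies $hZ\subset U$ and $|h'|\ge2$ on $Z$ for all $h\in V$.
\end{Lemma}

\noindent{\bf Proof.} By compactness of $\bar U$, the numbers $\delta(g,x)$ in the definition of an expanding set can be bounded away from zero. By composition, they can be made larger than $\log2$. The resulting conditions are open in $(g,x)$, and $\bigcup_k\operatorname{supp}\mu^{*k}$ is dense in $\Gamma_\mu$. Take a finite subcover of $\bar U$, and let $r$ be smaller than its Lebesgue number. $\Diamond$

\medskip

By \eqref{g1}, these matrices $h$ satisfy $|h'|\le M^2$ and $D(h,\cdot)\le M^2$ on $X$.

The next lemma is a zero-one law. Its first step is in the spirit of Cassels' lemma on limsup sets of intervals \cite{C}, and its second step is the usual blow-up of a density point.

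\begin{Lemma}\label{land}
Let $(a,y,c)$ be frequent and $0<\e<a$. There exists $B_1$ such that, for almost every $x\in U$, there are infinitely many $m$ with
\begin{equation}\label{good}
\mu^{*m}\{h\in E_m(x;\e,B_1):hx\in U'\}\ge e^{-(c+\e)m}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} {\it Step 1.} Let $B$, and the set $S$ of positive measure, be given by the definition of a frequent triple for $\e/3$. Let $R$ be given by Lemma \ref{spread} of the Appendix for $B$ and $|U'|$. Denote by $T_m$ the set of points which satisfy \eqref{good} with $(2\e/3,R)$ in place of $(\e,B_1)$, and let $T=\limsup T_m$.

Take $x\in S$ and a large $m$ with $\mu^{*m}(E_m(x;\e/3,B))\ge e^{-(c+\e/3)m}$. There is an integer $u$ such that the part of $E_m(x;\e/3,B)$ on which $u\le\delta(\cdot,x)<u+1$ carries a proportion at least $1/(\e m+2)$ of its mass. We apply Lemma \ref{spread} to the normalized restriction of $\mu^{*m}$ to this part, with target $U'$. Since $m$ is large, it shows that $T_m$ meets the ball $B(x,Re^{-u})$ in a set of measure at least $e^{-u}/R$. As $u\to\infty$ with $m$, each set $\bigcup_{m\ge m_0}T_m$ has positive upper density at every point of $S$. By the Lebesgue density theorem, it contains almost all of $S$. Hence $|T|>0$.

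{\it Step 2.} Let $T^*$ be the set of $x$ such that $\mu^{*k}\{g:gx\in T\}>0$ for some $k$. Fix $x\in U$, and apply Lemma \ref{moves} repeatedly along the orbit of $x$. By \eqref{g3}, we find arbitrarily large $u$ such that, for some $k$,
$$
\mu^{*k}\{g:\ D(g,x)\le2M^2,\ u\le\delta(g,x)\le u+1\}>0 .
$$
Lemma \ref{spread}, with target $T$, shows that $T^*$ has positive upper density at $x$. So $T^*$ contains almost all of $U$.

Finally let $x\in T^*$. There are $k$ and a compact set $W\subset G$ with $\mu^{*k}\{g\in W:gx\in T\}>0$. By the Borel--Cantelli lemma, $\mu^{*k}\{g\in W:gx\in T_m\}\ge m^{-2}$ for infinitely many $m$. For such $g$, let $h\in E_m(gx;2\e/3,R)$. If $m$ is large, the cocycle relations and \eqref{g3} give $hg\in E_{m+k}(x;\e,R+1)$. Thus \eqref{good} holds at time $m+k$, with $B_1=R+1$. $\Diamond$

\subsection{Proof of Proposition \ref{key}}

Write $(y,c)$ as a convex combination of finitely many pairs $(y_i,c_i)$, where $(a_i,y_i,c_i)$ is frequent, and put
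$$
v_i=\frac{\log2}{a_i}\,(1,y_i,c_i)\in\R^3 .
$$
Some convex combination $v$ of the $v_i$ equals $b(1,y,c)$, with $b>0$. We equip $\R^3$ with the supremum norm.

Fix $\e\in(0,b/12)$, and then $\e'>0$, small in terms of $\e$ and of the triples. Let $B_1$ be a constant given by Lemma \ref{land} for $\e'$ and for all these triples. Set $B=\max(B_1+2,\,2M^2)$, and choose
$$
0<\rho<\min\big(r,\ 1/(6B^2),\ d(U',X\setminus U)\big),\qquad\rho'=\rho/(2M^2).
$$

A \emph{cell} of generation $t$ is a dyadic interval of $X$ of length $\pi2^{-t}$. We denote by $Q_t(x)$ the one which contains $x$, and by $\mathcal F_t$ the $\sigma$-algebra they generate. A matrix $g$ is \emph{adapted} to the cell $Q$ if $gQ\subset U$ and, at every point of $Q$,
$$
|g'|\ge1,\qquad D(g,\cdot)\le B,\qquad\rho'\le|Q||g'|\le\rho .
$$
In that case $|g'|$ varies on $Q$ by a factor at most $2$, by Lemma \ref{dist}. Let $\mathcal R(Q)$ be the set of triples $(n,L,H)\in\Z_{\ge0}\times\R^2$ such that
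\begin{equation}\label{R}
\mu^{*n}\{g:\ g\text{ is adapted to }Q\text{ and }\sigma(g,\cdot)\le L\text{ on }Q\}\ge e^{-H}.
\end{equation}

\smallskip

{\it Step 1. There exists $C_0$ such that, if $Q'$ is one of the halves of $Q$ and $p\in\mathcal R(Q)$, then $\mathcal R(Q')$ contains a point $p'$ with $\|p'-p\|\le C_0$.}

Let $g$ be adapted to $Q$, so that $|Q'||g'|\ge\rho'/2$ on $Q'$. If $|Q'||g'|\ge\rho'$ on the whole of $Q'$, then $g$ is adapted to $Q'$. If not, then $|Q'||g'|\le2\rho'$ on $Q'$, and we take the pair $(k,V)$ given by Lemma \ref{moves} for the interval $gQ'$. For $h\in V$ we have on $Q'$
$$
\rho'\le|Q'||(hg)'|\le2M^2\rho'=\rho,\qquad D(hg,\cdot)\le M^2+B/2\le B .
$$
So $hg$ is adapted to $Q'$. The first case corresponds to $k=0$, and one value of $k\in[0,M]$ is used for a proportion at least $1/(M+1)$ of the mass in \eqref{R}. Hence $p'=p+(k,\log M,\log(M(M+1)))$ belongs to $\mathcal R(Q')$.

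\smallskip

{\it Step 2. For every $\eta>0$ there exists $K$ with the following property. Let $Q$ be a cell of generation $t$, let $p\in\mathcal R(Q)$, and let $i$ be one of the indices. For all $x\in Q$ outside a set of measure $\eta|Q|$, there exist $j\in[1,K]$ and $p'\in\mathcal R(Q_{t+j}(x))$ such that $\|p'-p-jv_i\|\le\e j$.}

Let $m_0$ be a large integer, depending only on the constants fixed so far. Let $\Omega$ be the set of points of $U$ which satisfy \eqref{good}, for the $i$-th triple and for $\e'$, at some time $m\in[m_0,m_1]$. By Lemma \ref{land}, we can choose $m_1$ so that $|U\setminus\Omega|\le\eta\rho'/2$ for every $i$.

Write $p=(n,L,H)$, and let $W$ be the set in \eqref{R}. For $g\in W$, the lower bound on $|g'|$ gives $|\{x\in Q:gx\notin\Omega\}|\le\eta|Q|/2$. By Fubini's theorem and Markov's inequality, for all $x\in Q$ outside a set of measure $\eta|Q|$,
$$
\mu^{*n}\{g\in W:gx\in\Omega\}\ge\tfrac12\mu^{*n}(W)\ge\tfrac12e^{-H}.
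$$
Fix such an $x$. Since $\sum_{m\ge m_0}m^{-2}<1/2$, there is one $m\in[m_0,m_1]$ for which the $g\in W$ such that $gx$ satisfies \eqref{good} at time $m$ have mass at least $m^{-2}e^{-H}$. Consider the pairs $(g,h)$ formed by such a $g$ and by $h\in E_m(gx;\e',B_1)$ with $hgx\in U'$. To each pair, associate the integer $j$ defined by
$$
\rho/4<2^{-j}|Q||(hg)'(x)|\le\rho/2 .
$$
As $|Q||g'(x)|\in[\rho',\rho]$ and $m_0$ is large,
\begin{equation}\label{jm}
|j\log2-a_im|\le2\e'm .
\end{equation}
In particular $j\ge1$, the integer $j$ is bounded by some $K$ depending on $m_1$, and it takes at most $m$ values. One of these values is thus shared by a set of pairs of $\mu^{*n}\otimes\mu^{*m}$-measure at least $m^{-3}e^{-H-(c_i+\e')m}$.

For this value, put $Q'=Q_{t+j}(x)$ and consider one of these pairs. By \eqref{g3} and the choice of $m_0$, we have $D(hg,x)\le B_1+1\le B-1$ and $\delta(hg,x)\ge1$. Lemma \ref{dist} applies on $Q'$, and gives there
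$$
D(hg,\cdot)\le B,\qquad|(hg)'|\ge1,\qquad\rho/8\le|Q'||(hg)'|\le\rho .
$$
The interval $hgQ'$ meets $U'$ and has length at most $\rho$, so it lies in $U$. Since $\rho'\le\rho/8$, the matrix $hg$ is adapted to $Q'$. Moreover $\sigma(hg,\cdot)$ varies by less than $1$ on $Q'$. Therefore
$$
p'=p+\big(m,\ (y_i+\e')m+1,\ (c_i+\e')m+3\log m\big)\in\mathcal R(Q').
$$
By \eqref{jm}, $\|p'-p-jv_i\|\le\e j$ provided $\e'$ is small enough and $m_0$ is large enough.

\smallskip

{\it Step 3. Conclusion.} Let $C_1=C_0+\max_i\|v_i\|$ and $\eta=\e/C_1$, and let $K$ be given by Step 2. Choose a periodic sequence of indices $i(t)$, constant on long stretches, with two properties: the mean of $v_{i(t)}$ is within $\e$ of $v$, and the times $t$ for which $i(\cdot)$ is not constant on $[t,t+K]$ have density at most $\eta$. Put
$$
p_t=\sum_{u<t}v_{i(u)},\qquad k_t(x)=\operatorname{dist}\big(p_t,\mathcal R(Q_t(x))\big).
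$$
Choose $t_0$ with $\rho'\le\pi2^{-t_0}\le\rho$, and let $U_0$ be the union of the cells of generation $t_0$ contained in $U$. The identity is adapted to each of these cells. By Step 1, on $U_0$ and for $t\ge t_0$, the variable $k_t$ is finite and
\begin{equation}\label{def}
k_{t+1}\le k_t+C_1 .
\end{equation}

Say that $t\ge t_0$ is \emph{good} for $x$ if $k_{t+j}(x)\le k_t(x)+2\e j$ for some $j\in[1,K]$. Let $\chi_t$ be the indicator of the opposite event, which is $\mathcal F_{t+K}$-measurable. In each cell $Q$ of generation $t$, we apply Step 2 to a point of $\mathcal R(Q)$ at distance at most $k_t+\e$ from $p_t$. This shows that, for the normalized Lebesgue measure on $U_0$, we have $\E(\chi_t|\mathcal F_t)\le\eta$ whenever $i(\cdot)$ is constant on $[t,t+K]$. Along each residue class modulo $K$, the variables $\chi_t-\E(\chi_t|\mathcal F_t)$ are bounded martingale differences. Consequently, almost everywhere on $U_0$,
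$$
\limsup_{T\to\infty}\frac1T\sum_{t_0\le t\le T}\chi_t\le2\eta .
$$

Now travel from $t_0$ to $T$ as follows. From a good time $t\le T-K$, jump to the corresponding $t+j$. From any other time, move to $t+1$ and use \eqref{def}. This gives
$$
k_T\le k_{t_0}+2\e T+C_1\Big(K+\sum_{t_0\le t\le T}\chi_t\Big),
$$
so that $\limsup k_T/T\le4\e$. Hence, for almost every $x\in U_0$ and all large $T$, the set $\mathcal R(Q_T(x))$ contains a point $(m,L,H)$ within distance $6\e T$ of $Tb(1,y,c)$. For this point, $\P(\sigma(A_m,x)\le L,\ A_mx\in U)\ge e^{-H}$.

Given $n$, take $T=[n/(b+6\e)]$. We obtain the conclusion of the proposition on $U_0$, with $C\e$ in place of $\e$, where $C$ depends only on $(b,y,c)$. Finally $\rho$ can be taken arbitrarily small, and the corresponding sets $U_0$ exhaust $U$. $\Diamond$

\section{The case of other starting points}\label{sec:ex}

If $(Z_n)$ satisfies the LDP with any rate function, then for $y<y'$,
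\begin{equation}\label{crit}
\limsup_{n\to\infty}n^{-1}\log\P(Z_n\le y)\le\liminf_{n\to\infty}n^{-1}\log\P(Z_n<y').
\end{equation}
We give two examples in which this inequality fails. The first one shows that the exceptional set in Theorem \ref{main} can be residual.

\begin{Proposition}\label{resid}
Let $\mu$ give mass $9/10$ to $\mathrm{diag}(2,1/2)$ and mass $1/10$ to a rotation whose angle is not in $\pi\mathbb Q$. Then $X$ is expanding, and there is a dense $G_\delta$ set of $x$ for which $\sigma(A_n,x)/n$ satisfies no LDP.
\end{Proposition}

\noindent{\bf Proof.} The sets
$$
O_n=\{x:\P(\sigma(A_n,x)<-0.6n)>e^{-0.2n}\},\quad O_n'=\{x:\P(\sigma(A_n,x)\le-0.5n)<e^{-0.9n}\}
$$
are open. Every point in the backward orbit of the second coordinate axis under the rotation lies in $O_n$ for large $n$, and this orbit is dense. Since $\int_X\|gx\|^{-2}dx=\pi$ for $g\in SL_2(\R)$, we have $\int_X\P(\sigma(A_n,x)\le-0.5n)\,dx\le\pi e^{-n}$. So almost every point lies in $O_n'$ for large $n$. Hence $(\limsup O_n)\cap(\limsup O'_n)$ is a dense $G_\delta$, on which \eqref{crit} fails. $\Diamond$

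\medskip

One could hope to recover the LDP by starting the projective chain from its stationary law. This is not possible either.

\begin{Proposition}\label{stat}
There is a strongly irreducible and proximal measure $\mu$, carried by four matrices of $SL_2(\R)$, with the following property. If $X_0$ has law $\nu$ and is independent of $(Y_n)_{n\ge1}$, then $\sigma(A_n,X_0)/n$ satisfies no LDP.
\end{Proposition}

\noindent{\bf Proof.} Let $\gamma$ be large and $\beta=\gamma^4$. Let $(t_i)_{i\ge1}$ be a sequence in $\{0,1\}$ whose averages have lower limit $0$ and upper limit $1$, and set $\tau_i=\sum_{j\ge1}t_{i+j}\beta^{1-j}$. With $P=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $j\in\{0,1\}$, put
$$
H=P^{-1}\begin{pmatrix}\gamma^{-2}&0\\0&\gamma^2\end{pmatrix}P,\qquad
T=\gamma^{1/2}\begin{pmatrix}\gamma^{-1}&\tau_0\\0&1\end{pmatrix}P,\qquad
F_j=\begin{pmatrix}\gamma^2&-\gamma^2j\\0&\gamma^{-2}\end{pmatrix}.
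$$
We give to $H,T,F_0,F_1$ the masses $1/4,\,1/4,\,3/8,\,1/8$. The matrices $H$ and $F_0$ are proximal and have no common eigenline, so $\mu$ is strongly irreducible and proximal.

Let $\xi$ be the coordinate of the line through $(\xi,1)$, and let $w=(\xi+1)/(\xi+2)$. Then $H$ acts by $w\mapsto w/\beta$, $T$ by $\xi\mapsto\tau_0+w/\gamma$, and $F_j$ by $\xi\mapsto\beta(\xi-j)$. If $\xi'$ denotes the image of $\xi$, the linear form $\varphi(v)=v_1+2v_2$ is multiplied respectively by
$$
\gamma^2,\qquad\gamma^{1/2}(\xi'+2),\qquad\gamma^{-2}(\xi'+2)/(\xi+2).
$$
We follow the orbit of a point through three kinds of states:
\begin{itemize}
\item the far state, in which $|\xi|\ge\gamma^3/3$;
\item the states $(k)$, $k\ge1$, in which $w\in\beta^{-k}[1/3,2]$, and hence $\xi\in[-1,-1/2]$;
\item the states $(i,k)$, $i,k\ge0$, in which $\xi-\tau_i\in\gamma^{-1}\beta^{-k}[1/3,2]$, and hence $\xi\in[0,2]$.
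\end{itemize}
In all of them $|\varphi(v)|$ is comparable to $\|v\|$. In the first and third kinds, $w\in[1/3,2]$. So $H$ sends $(k)$ to $(k+1)$ and the other states to $(1)$, while $T$ sends $(k)$ to $(0,k)$ and the other states to $(0,0)$. If $k\ge1$, the matrix $F_{t_{i+1}}$ sends $(i,k)$ to $(i+1,k-1)$. We call this a \emph{reading step}. In every other application of $F_j$, we have $|\xi-j|\ge1/(3\gamma)$ and $|\xi-j|\ge|\xi+2|/(12\gamma)$. The new state is then the far one, and $|\varphi|$ is multiplied by at least $\gamma/24$.

Start from the far state. Only reading steps can decrease $|\varphi|$. A maximal run of $m$ reading steps is the end of a \emph{block}, formed by $m$ letters $H$, one letter $T$, and $F_{t_1},\dots,F_{t_m}$, in this order. Distinct blocks are disjoint. The multipliers of consecutive reading steps telescope. So an initial segment of a block multiplies $|\varphi|$ by at least $1$, and any segment multiplies it by at least $\gamma^{-2m}/2$. A block of parameter $m$ occupies a given position with probability at most $q_m=4^{-m}\prod_{i\le m}\mu(F_{t_i})$.

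Start the walk from the far state at time $-n_0$, and let $X_0$ be its position at time $0$. If $\sigma(A_n,X_0)<-1.8\,n\log\gamma$, then a block with $m\ge0.9n-C$ straddles time $0$. Conversely, suppose that $n_0>n$, that the past ends with $n$ letters $H$ followed by $T$, and that the future begins with $F_{t_1},\dots,F_{t_n}$. Then $\sigma(A_n,X_0)\le-2n\log\gamma+C$. Since $q_m$ decreases geometrically, we get, for large $n$ and uniformly in $n_0>n$,
$$
\P\big(\sigma(A_n,X_0)<-1.8\,n\log\gamma\big)\le Cn\,q_{[0.9n]},\qquad
\P\big(\sigma(A_n,X_0)\le-1.9\,n\log\gamma\big)\ge q_n/4 .
$$
As $n_0\to\infty$, the law of $X_0$ converges to $\nu$ (\cite{BL}, Chapter III). Both bounds pass to the limit by the portmanteau theorem. The lower and upper limits of $n^{-1}\log q_n$ are $-\log32$ and $-\log(32/3)$. Since $0.9\log32>\log(32/3)$, the inequality \eqref{crit} fails. $\Diamond$

\section{Expansions in a non-integer base}\label{sec:beta}

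Let $\beta\in(1,2)$ and $L=1/(\beta-1)$. For $\xi\in[0,L]$, let $\mathcal N_n(\xi)$ be the number of words in $\{0,1\}^n$ which begin an expansion $\xi=\sum_{i\ge1}e_i\beta^{-i}$ with $e_i\in\{0,1\}$. The typical growth rate of $\mathcal N_n$ was studied by Feng and Sidorov \cite{FS}, who proved that it exists for Pisot numbers, and by Kempton \cite{K}, who computed it when the Bernoulli convolution is absolutely continuous. We are not aware of an earlier proof of its existence for every $\beta$.

\begin{Theorem}\label{beta}
For every $\beta\in(1,2)$ there is a constant $h(\beta)$ such that $n^{-1}\log\mathcal N_n(\xi)\to h(\beta)$ for Lebesgue almost every $\xi\in[0,L]$.
\end{Theorem}

\noindent{\bf Proof.} Let $\mu$ be uniform on the two matrices $\left(\begin{smallmatrix}\beta&-e\\0&1\end{smallmatrix}\right)$, $e\in\{0,1\}$, which act by $\xi\mapsto\beta\xi-e$. Then $\mathcal N_n(\xi)=2^n\,\P(A_n\xi\in[0,L])$, and this is non-decreasing in $n$. On the event $\{A_n\xi\in[0,L]\}$, the cocycle $\sigma(A_n,\xi)$ is bounded, and both $\delta(A_n,\xi)$ and $\kappa(A_n)$ equal $n\log\beta+O(1)$. So $D(A_n,\xi)$ is bounded, by \eqref{g2}. Let $h$ be the essential supremum of $\limsup n^{-1}\log\mathcal N_n$. The triple $(\log\beta,\,0,\,\log2-h)$ is therefore frequent.

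For $0<\eta<(L-1)/2$, every point of $[\eta,L-\eta]$ is sent into $U=(\eta,L-\eta)$ by one of the two maps. Iterating, we see that $U$ is expanding. By Proposition \ref{key}, for almost every $\xi\in U$ and all large $n$,
$$
\mathcal N_n(\xi)\ge2^{(1-\e)n}e^{-(\log2-h+\e)n}.
$$
It remains to let $\e$ and $\eta$ tend to $0$. $\Diamond$

\section{Appendix}

\subsection{Proof of \eqref{g1}, \eqref{g2} and \eqref{g3}}

Let $x_g$ be a direction most contracted by $g$, and let $\theta=x-x_g$. The singular value decomposition gives $\kappa=2\log\|g\|-\log|\det g|$ and
\begin{equation}\label{f}
f(x):=e^{-\delta(g,x)}=e^{\kappa}\sin^2\theta+e^{-\kappa}\cos^2\theta=\cosh\kappa-\sinh\kappa\,\cos2\theta .
\end{equation}
Thus $D=|f'|=2\sinh\kappa\,|\sin2\theta|$, and \eqref{g1} follows. Expanding the identity $(\cosh\kappa-f)^2+D^2/4=\sinh^2\kappa$ gives \eqref{g2}. To get \eqref{g3}, differentiate $e^{-\delta(hg,x)}=e^{-\delta(h,gx)}e^{-\delta(g,x)}$. $\Diamond$

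\subsection{Two distortion estimates}

\begin{Lemma}\label{dist}
Let $B\ge1$, $\delta(g,x)\ge0$ and $D(g,x)\le B$. Then $e^{\kappa(g)}\le3B^2e^{\delta(g,x)}$. If moreover $d(x,x')\le e^{-\delta(g,x)}/(6B^2)$, then
$$
|\delta(g,x')-\delta(g,x)|\le1/2\quad\text{and}\quad|D(g,x')-D(g,x)|\le1 .
$$
\end{Lemma}

\noindent{\bf Proof.} The first assertion follows from \eqref{g2}. By \eqref{f} we have $f\ge|\sin2\theta|$, so that $|f'/f|\le e^\kappa$. We also have $|f''|\le2e^\kappa$. Since $e^\kappa d(x,x')\le1/2$, the other assertions follow. $\Diamond$

\begin{Lemma}\label{spread}
For $B\ge1$ and $\alpha>0$, there exists $R\ge1$ with the following property. Let $S\subset X$ be a Borel set with $|S|\ge\alpha$, let $x\in X$ and $u\ge0$. Let $\omega$ be a probability on $G$ carried by the matrices such that $D(g,x)\le B$ and $u\le\delta(g,x)\le u+1$. Then the set of $x'\in B(x,Re^{-u})$ for which
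$$
\omega\big\{g:\ gx'\in S,\ D(g,x')\le R,\ |\delta(g,x')-\delta(g,x)|\le R\big\}\ge1/R
$$
has measure at least $e^{-u}/R$.
\end{Lemma}

\noindent{\bf Proof.} Constants depend only on $B$ and $\alpha$. Fix one of the matrices $g$. By Lemma \ref{dist}, $\kappa=\kappa(g)$ and $\delta(g,x)$ both equal $u+O(1)$. Let $S'$ be the set of points of $S$ at distance at least $\alpha/4$ from $x_{g^{-1}}$, so that $|S'|\ge\alpha/2$. Applying \eqref{f} to $g^{-1}$, we find that $|g^{-1}S'|\ge e^{-\kappa}\alpha/2$ and that $\delta(g,\cdot)=\kappa+O(1)$ on $g^{-1}S'$.

By \eqref{f} again, any point at which $\delta(g,\cdot)=\kappa+O(1)$ lies within $O(e^{-\kappa})$ of $x_g$, and satisfies $D=O(1)$. This applies to $x$ and to the points of $g^{-1}S'$. So there is $R_0\ge1$ such that, for each $g$, the three conditions of the lemma hold with $R_0$ on a subset of $B(x,R_0e^{-u})$ of measure at least $e^{-u}/R_0$.

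By Fubini's theorem, the $\omega$-probability of these conditions, as a function of $x'$, has integral at least $e^{-u}/R_0$ over this ball. It is therefore at least $1/(4R_0^2)$ on a set of measure at least $e^{-u}/(2R_0)$. Take $R=4R_0^2$. $\Diamond$

\end{document}
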